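# A short proof that weighted games with two types of voters have a minimum integer representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freixas and Kurz proved that every weighted game with two types of voters has an integer representation that is smallest in every coordinate, and they bounded its weights and quota. We give a short, self-contained proof of the full theorem. One extremal choice of a basis of $\mathbb Z^2$ yields the weights, their bounds and their minimality. The proof uses no linear programming and no classification of games.

## 1. The theorem

A *weighted game* on a finite set $N$ of voters divides the coalitions $S\subseteq N$ into winning and losing ones. The empty set loses, $N$ wins, and there are a quota $q$ and weights $w_i\ge 0$ such that $S$ wins exactly when $w(S)=\sum_{i\in S}w_i\ge q$. Such a pair $(q;w)$ is a *representation*. It is an *integer representation* if $q$ and all $w_i$ are integers. An integer representation is *minimum* if $w_i\le w_i'$ for every voter $i$ and every integer representation $(q';w')$ of the same game.

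Voter $i$ is *at least as desirable* as voter $j$ if replacing $j$ by $i$ never turns a winning coalition into a losing one. In a weighted game this is a total preorder, and its equivalence classes are the *types*.

We consider games with exactly two types $N_1,N_2$, of sizes $n_1,n_2\ge1$, where $N_1$ is the more desirable. Whether $S$ wins depends only on its *profile* $(|S\cap N_1|,|S\cap N_2|)$, which is a point of the box
$$B=\{0,\dots,n_1\}\times\{0,\dots,n_2\}.$$
A winning profile $(x,y)$ is *shift-minimal* if no other winning profile $(x',y')$ has $x'\le x$ and $x'+y'\le x+y$. Let $r$ be the number of shift-minimal winning profiles.

**Theorem A** (Freixas and Kurz [1, Theorem 4.1]). *Every weighted game with two types of voters has a minimum integer representation, with a quota $q$, a weight $a$ on $N_1$ and a weight $b$ on $N_2$. It satisfies*
$$1\le a\le\max(n_1+1,n_2),\qquad 0\le b\le\max(n_1,n_2-1),$$
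$$1\le q\le(n_1+n_2-1)\max(n_1+1,n_2).$$
*If $r\ge2$, then $1\le a\le n_2$, $\;1\le b\le n_1$ and $b+1\le q\le 2n_1n_2$.*

The minimum is over all integer representations, including those that give different weights to voters of the same type. With three types a minimum need not exist [1, Section 3.1].

**The previous proof.** The only earlier proof I know is the original one, and later work such as [2] quotes the result. That proof consists of nine auxiliary statements [1, 4.2–4.10] and has three parts.

1. For $r=1$, the weighted games are classified, and a minimum representation is computed for each family.
2. For $r\ge2$, the vertices of a linear program are classified by their tight constraints. Bézout's identity shows that they are integral, and two $3\times3$ matrices are inverted and checked entry by entry.
3. A further case analysis handles unequal weights within a type.

**What is new.** The contribution of this note is a simpler proof, given in Section 2. It does not distinguish $r=1$ from $r\ge2$, and only the trivial case of null voters is treated separately. A single computation compares the weights with those of an arbitrary integer representation. We prove the theorem in the following form.

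**Theorem B.** *Every weighted game with two types of voters has an integer representation, with a quota $q$, a weight $a$ on $N_1$ and a weight $b$ on $N_2$, such that:*

1. *$1\le a\le n_2$ and $0\le b\le n_1$;*
2. *every integer representation has all weights at least $a$ on $N_1$, all weights at least $b$ on $N_2$, and quota at least $q$.*

The bounds $a\le n_2$ and $b\le n_1$ are stated in [1] only for $r\ge2$. For $r=1$ they can also be checked from the case-by-case formulas given there.

*Theorem B implies Theorem A.* It remains to bound $q$, and to show that $b\ge1$ when $r\ge2$. We have $a>b$, since $N_1$ is strictly more desirable than $N_2$. As there are two types, some nonempty coalition loses and some coalition other than $N$ wins. Hence
$$b+1\le q\le (n_1+n_2-1)\,a\le(n_1+n_2-1)\,n_2 .$$
Since $N$ wins, $q\le an_1+bn_2\le2n_1n_2$. Finally, if $b=0$, then $(\lceil q/a\rceil,0)$ is the only shift-minimal winning profile, so $r=1$. ∎

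## 2. Proof of Theorem B

Call $d\in\mathbb Z^2$ a **swing** if there is a losing profile $p$ such that $p+d$ is a winning profile. There are finitely many swings. We use three facts about them.

**(F1)** *Some linear function is positive on all swings.*

Take any representation $w$. The average weight of the coalitions with profile $(x,y)$ is $x\,w(N_1)/n_1+y\,w(N_2)/n_2$. This linear function is at least the quota on winning profiles and below the quota on losing ones.

**(F2)** *If a swing is a sum of integer vectors that all lie in one closed quadrant, then one of these vectors is a swing.*

Walk from the losing profile to the winning one, using the given vectors as steps. Both coordinates change monotonically, so the walk stays in $B$. Some step goes from a losing profile to a winning one.

**(F3)** *Let $u,v\ge0$ and fix an integer representation. If $(u,-v)$ is a swing, then any $u$ voters of $N_1$ together outweigh any $v$ voters of $N_2$ by at least $1$. If $(-u,v)$ is a swing, then the $v$ voters outweigh the $u$ voters by at least $1$.*

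Let $U\subseteq N_1$ and $V\subseteq N_2$ have sizes $u$ and $v$. Suppose that $(x,y)$ loses and $(x+u,y-v)$ wins. Both profiles lie in $B$, so we can form a coalition $C$ from $x$ voters of $N_1\setminus U$ and $y-v$ voters of $N_2\setminus V$. Then $C\cup U$ wins and $C\cup V$ loses, so $w(U)\ge w(V)+1$. The second statement is symmetric.

### The trivial case

Suppose that $(1,0)$ or $(0,1)$ is not a swing. Then the voters of one type never affect the outcome, and this must be the less desirable type $N_2$. So there is an integer $q$ with $1\le q\le n_1$ such that $(x,y)$ wins exactly when $x\ge q$. Take $a=1$ and $b=0$. By (F3) for the swing $(1,0)$, every integer representation has weights at least $1$ on $N_1$. Its quota is then at least $q$, because $(q-1,0)$ loses.

From now on, both $(1,0)$ and $(0,1)$ are swings.

### Step 1. Choosing the weights

Consider the pairs of swings
$$s=(u,-v),\quad t=(-u',v')\qquad\text{with}\quad u,v,u',v'\ge0,\quad uv'-u'v=1 .$$
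One such pair is $(1,0),(0,1)$. **Choose a pair for which $u+v+u'+v'$ is largest**, and put
$$a=v+v',\qquad b=u+u',\qquad h(x,y)=ax+by .$$
The equation $uv'-u'v=1$ shows that $u,v'\ge1$, that $s,t$ is a basis of $\mathbb Z^2$, and that
$$h(s)=h(t)=1 .$$
In particular, $a$ and $b$ are positive and coprime. Moreover,
$$\text{none of }\ -s,\quad -t,\quad s-t=(b,-a),\quad t-s=(-b,a)\ \text{ is a swing.}\tag{$*$}$$
For $-s$ and $-t$ this follows from (F1). If $s-t$ or $t-s$ were a swing, then $(s-t,\,t)$ or $(s,\,t-s)$, respectively, would be a pair of the required form with a larger sum.

### Step 2. The weights represent the game

We claim that $h(d)\ge1$ for every swing $d$. Write $d=is+jt$ with $i,j\in\mathbb Z$, and suppose that $h(d)=i+j=-k$ with $k\ge0$. By (F1), $i>0$ or $j>0$. Accordingly, write
$$d=i\,(s-t)+k\,(-t)\qquad\text{or}\qquad d=j\,(t-s)+k\,(-s).$$
The vectors $s-t$ and $-t$ lie in the quadrant $x\ge0\ge y$. The vectors $t-s$ and $-s$ lie in the quadrant $x\le0\le y$. In either case (F2) contradicts $(*)$, and the claim follows.

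So $h$ is larger on every winning profile than on every losing one. Let $q$ be the least value of $h$ on a winning profile. Then the quota $q$ and the weights $a,b$ form an integer representation.

### Step 3. The bounds

Write $s=p-\ell$ and $t=p'-\ell'$, with winning profiles $p,p'$ and losing profiles $\ell,\ell'$. Since $h(s)=h(t)=1$, we must have
$$h(p)=h(p')=q,\qquad h(\ell)=h(\ell')=q-1 .$$
Since $s\ne t$, we have $p\ne p'$ or $\ell\ne\ell'$. So $h$ takes the same value at two distinct points of $B$. As $a$ and $b$ are coprime, these points differ by a nonzero integer multiple of $(b,-a)$. Therefore $b\le n_1$ and $a\le n_2$.

### Step 4. Minimality

Take any integer representation. Let its weights be $\alpha_1\le\dots\le\alpha_{n_1}$ on $N_1$ and $\beta_1\le\dots\le\beta_{n_2}$ on $N_2$. By Step 3, $u+u'\le n_1$ and $v+v'\le n_2$, so all indices below are in range. Put $X=\alpha_u$ and $Y=\beta_{v'}$. Applying (F3) to $s$ and to $t$ gives
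$$
\begin{aligned}
1&\le\sum_{i=1}^{u}\alpha_i-\sum_{j=v'+1}^{v'+v}\beta_j\ \le\ \alpha_1+(u-1)X-vY,\\
1&\le\sum_{j=1}^{v'}\beta_j-\sum_{i=u+1}^{u+u'}\alpha_i\ \le\ \beta_1+(v'-1)Y-u'X .
\end{aligned}
$$
Thus
$$P:=uX-vY\ \ge\ 1+(X-\alpha_1),\qquad Q:=v'Y-u'X\ \ge\ 1+(Y-\beta_1),$$
and both terms in parentheses are nonnegative. Using $uv'-u'v=1$ and $u,v'\ge1$, we obtain
$$
\begin{aligned}
X&=v'P+vQ\ \ge\ a+(X-\alpha_1),\\
Y&=u'P+uQ\ \ge\ b+(Y-\beta_1).
\end{aligned}
$$
Hence $\alpha_1\ge a$ and $\beta_1\ge b$. Finally, a coalition with profile $\ell$ loses, and its weight is at least $h(\ell)=q-1$. So the quota is at least $q$. ∎

## 3. Remarks

**Finding the weights.** Maximality was used only to obtain $(*)$. One can therefore start from $s=(1,0)$ and $t=(0,1)$, and replace $s$ by $s-t$, or $t$ by $t-s$, for as long as the new vector is a swing.

For example, take four voters of weight $23$, eight voters of weight $10$, and quota $79$. The vector $s$ becomes $(1,-1)$ and then $(1,-2)$. After that, $t$ becomes $(-1,3)$ and then $(-2,5)$. All these swings start at the losing profile $(2,3)$. Neither of $\pm(s-t)=\pm(3,-7)$ is a swing, so the minimum representation has $a=7$, $b=3$ and $q=24$.

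**Sources of the ideas.** The proof relies on none of the cited results, but several ingredients have precedents.

- Averaging within types and certifying lower bounds by a configuration of determinant one both occur in [1]. There the configuration is extracted from a vertex of a linear program. Here it is chosen first, and (F2) shows that the resulting weights represent the game.
- Differences of winning and losing coalitions are a standard tool in the theory of trade robustness; see [3].
- The replacement procedure above is the descent in the Stern–Brocot tree [4, Section 4.5]. That tree also underlies the recognition of digital straight segments [5].
- The three or four profiles in Step 3 parallel a theorem of Shevchenko and Zolotykh: a threshold function on a planar grid is determined by its values at three or four points. See [6].
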